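# Bryant's rigidity theorems for Grassmannians by incidence geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryant proved that a subvariety of a Grassmannian of class $r\sigma_2$ consists of the linear spaces meeting a fixed projective variety of degree $r$. We give a direct proof, based on exchanging basis vectors one at a time. It works for $r\sigma_k$ with any $k\ge2$, over any algebraically closed field. We also give short proofs of his classifications of globally generated bundles with $c_2=0$ and with $c_3=0$. One alternative in the second classification needs a correction, as we show by an example.

## 1. Results and previous work

Let $V$ be an $n$-dimensional vector space. An *$m$-plane* is an $m$-dimensional linear subspace. Let $Q$ be the universal quotient bundle on $\operatorname{Gr}(m,V)$, and let $\sigma_k=c_k(Q)$ be the special Schubert class. For a closed set $Y\subset\mathbb P(V)$, put
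$$\Psi(Y)=\{E\in\operatorname{Gr}(m,V):\ \mathbb P(E)\cap Y\ne\emptyset\}.$$

The result from which Bryant's paper [B] starts is the following theorem for $k=2$ over $\mathbb C$ [B, Theorem 7].

**Theorem A.** *Let the ground field be algebraically closed, and let $2\le k\le n-m$ and $r\geq 1$. Then $\Psi$, extended additively, is a bijection from the effective cycles of codimension $m+k-1$ and degree $r$ in $\mathbb P(V)$ to the effective cycles of class $r\sigma_k$ in $\operatorname{Gr}(m,V)$.*

Classes are taken in the Chow ring, which over $\mathbb C$ is the integral cohomology ring. Passing to $V^*$ gives the corresponding result for $\sigma_{1,\dots,1}$, including [B, Theorem 8].

The two classifications announced in the abstract of [B] concern a globally generated holomorphic vector bundle $F$ on a connected compact Kähler manifold $M$.

**Theorem B** [B, Theorem 4]. *We have $c_2(F)=0$ if and only if $F$ is the sum of a line bundle and a trivial bundle, or is the pullback of a globally generated bundle on a smooth projective curve.*

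**Theorem C** (corrected form of [B, Theorem 13]). *We have $c_3(F)=0$ if and only if one of the following holds.*

1. *$F$ is the sum of a bundle of rank at most $2$ and a trivial bundle.*
2. *There are a smooth modification $\mu:M'\to M$, a holomorphic map $g$ from $M'$ to a smooth projective curve, and a line subbundle $L\subset\mu^*F$, such that $\mu^*F/L$ is a pullback under $g$.*
3. *$F$ is the sum of $g^*\Lambda^2Q$ and a trivial bundle, for a holomorphic map $g:M\to\mathbb P^3=\operatorname{Gr}(1,4)$.*
4. *$F$ is a pullback from a projective variety of dimension at most $2$.*

Bryant states (2) with $M'=M$. Section 5 shows that the theorem is false in that form. His underlying classification of subvarieties [B, Proposition 6] is correct, and we prove it in full.

### Previous proofs

Bryant uses the positivity of Schur forms to turn each hypothesis into an exterior differential system. He classifies its integral elements and then integrates it by moving frames. For $c_3$, these last two steps take well over ten pages of cases [B, Lemma 8 and Proposition 6]. Hong [H] and Robles–The [RT] developed the differential method further.

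For Theorem A there are other approaches.

- Bryant reports an unpublished proof by Schoen of a version with $m=k=2$, valid over any algebraically closed field.
- The case $r=1$ is covered by Coskun's algebraic treatment of rigid Schubert classes [C].
- Once Bryant's computation of the tangent spaces is known, one can finish with the Kohn–Mathews classification of varieties with rank-one conormal vectors [KM], which extends [GKZ, Chapter 4].
- The simplest route I know in the literature is through the theorem of Coskun and Riedl on *1-clustered families* [CR, Proposition 3.6 and Theorem 3.7]. It gives Theorem A over $\mathbb C$ when combined with the class computations in Lemmas 1 and 3 below. Their proof is an induction on $n$, with a separate base case and two inductive cases distinguished by Schubert calculus. It assembles $Y$ from its sections by a pencil of hyperplanes.

### What is new

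Our proof of Theorem A reads off the points of $Y$ directly. It uses no differential system, no classification of tangent spaces, no induction on the ambient space and no division into cases. Its core, Proposition 2, applies one formula for the tangent vector to a pencil twice. That proposition also reproves the Coskun–Riedl theorem, in every characteristic. The auxiliary variety $X^+$ comes from [RY] and [CR], and the use of conormal vectors as linear maps comes from [GKZ].

For Theorems B and C we use the variety swept out by a family of linear spaces, a device familiar from [C] and [LSY]. This turns Bryant's $c_3$ classification into a 1948 theorem of B. Segre ([S]; see [MP, Theorem 1.2]). To my knowledge this connection has not been noted. We prove the required case of Segre's theorem in about a page, and make no claim that its individual steps are new.

No result of the papers just cited is assumed. We use dimensions of fibres and the basic formulas for Chern classes [F, Chapter 3]. For bundles we also use the theorems of Remmert and Chow, and, in C(2) only, resolution of indeterminacy. We do not treat Bryant's results on the partition $(2,1)$ or his classifications in other symmetric spaces.

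## 2. Proof of Theorem A

For an irreducible closed subvariety $X\subset\operatorname{Gr}(m,V)$ and an $(m+1)$-plane $B$, put
$$X_B=\{E\in X:E\subset B\},\qquad X^+=\{B\in\operatorname{Gr}(m+1,V):X_B\ne\emptyset\}.$$
Let $\alpha,\beta$ be the projections from the flag variety $\{E\subset B\}$ to $\operatorname{Gr}(m,V)$ and $\operatorname{Gr}(m+1,V)$. Both are projective bundles. So $\alpha^{-1}X$ and $X^+=\beta(\alpha^{-1}X)$ are closed and irreducible.

**Lemma 1.** *Let $X$ be a component of an effective cycle $Z$ of class $r\sigma_k$, with $k\ge2$. Then $\dim X_B\ge m-1$ for all $B\in X^+$, and $X^+\ne\operatorname{Gr}(m+1,V)$.*

*Proof.* The class $h=c_1(B/E)$ is the hyperplane class on the fibres $\mathbb P^m$ of $\beta$. Let $d$ be the smallest generic fibre dimension of $\alpha^{-1}X\to X^+$ among the components $X$ of $Z$. In $\beta_*(h^d\alpha^*[Z])$, each component attaining $d$ contributes a positive multiple of $[X^+]$, and the others contribute zero. So this class is nonzero.

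Whitney's formula gives $\alpha^*\sigma_k=\beta^*\sigma_k+h\,\beta^*\sigma_{k-1}$. Hence
$$0\ne\sigma_k\,\beta_*(h^d)+\sigma_{k-1}\,\beta_*(h^{d+1}).$$
Since $\beta_*(h^i)=0$ for $i<m$, we get $d\ge m-1$. Every nonempty fibre has dimension at least $d$, and $\operatorname{codim}X^+\ge k+d-m\ge1$. ∎

**Proposition 2.** *Let $X$ be irreducible. Suppose that $\dim X_B\ge m-1$ for all $B\in X^+$, and that $X^+\ne\operatorname{Gr}(m+1,V)$. Then $X=\Psi(Y)$ for an irreducible $Y\subset\mathbb P(V)$.*

*Proof.* Call $B$ *good* if it is a smooth point of $X^+$. The tangent space to the Grassmannian at $B$ is $\operatorname{Hom}(B,V/B)$, and the trace identifies its dual with $\operatorname{Hom}(V/B,B)$. For each good $B$, choose a nonzero covector annihilating $T_BX^+$. View it as a linear map $\psi_B:V\to B$ that vanishes on $B$. For $v\notin B$ we then have:

$$\text{if } B=U\oplus\langle e\rangle \text{ and } U+\langle e+tv\rangle\in X^+ \text{ for all } t,\text{ then }\psi_B(v)\in U.\tag{$*$}$$

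Indeed, the tangent vector to this pencil at $t=0$ kills $U$ and sends $e$ to $v$. Its pairing with $\psi_B$ is the coefficient of $e$ in $\psi_B(v)$.

*Step 1. For good $B$, the image $p(B)$ of $\psi_B$ is one-dimensional, and $X_B=\{E:p(B)\subset E\subset B\}$.*

If $E\in X_B$, then $(*)$ applies with $U=E$ and any $v\notin B$. So $E$ contains the image of $\psi_B$. The hyperplanes of $B$ containing this image form a projective space of dimension $m-\operatorname{rank}\psi_B$. Since $\dim X_B\ge m-1$, the rank is $1$ and $X_B$ is this whole projective space.

*Step 2. Let $B$ be good and $E\in X_B$. For general $v\in V$, the plane $B'=E+\langle v\rangle$ is good and $p(B')=p(B)$.*

The $(m+1)$-planes containing $E$ form an irreducible subvariety of $X^+$ through the good point $B$. So for general $v$, the plane $B'$ is good and $\psi_B(v)\ne0$.

Both $p(B)$ and $p(B')$ lie in $E$. Let $A$ be any hyperplane of $E$ containing $p(B')$, and write $E=A\oplus\langle e\rangle$ and $B=E\oplus\langle b\rangle$. Step 1 at $B'$ gives $A+\langle e+tv\rangle\in X$ for all $t$. Therefore $A+\langle b\rangle+\langle e+tv\rangle\in X^+$, and $(*)$ gives
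$$p(B)=\langle\psi_B(v)\rangle\subset(A+\langle b\rangle)\cap E=A.$$
This holds for every such $A$, so $p(B)=p(B')$.

*Step 3. For good $B$, every $m$-plane containing $p=p(B)$ belongs to $X$.*

Write $B=p\oplus\langle e_1,\dots,e_m\rangle$. By Steps 1 and 2, replacing one $e_i$ by a general vector gives another good plane with the same $p$. Replace $e_1,\dots,e_{m-1}$ in turn. Step 1 then gives $p+\langle v_1,\dots,v_{m-1}\rangle\in X$ for a Zariski dense set of tuples $(v_i)$. Since $X$ is closed, the claim follows.

Now $Y=\{p:\Psi(p)\subset X\}$ is closed, and $\Psi(Y)\subset X$. A general $E\in X$ lies in a good $B$, and so contains $p(B)\in Y$. Hence $X=\Psi(Y)$. Since $X$ is irreducible, one component of $Y$ suffices. ∎

It remains to record the standard properties of $\Psi$.

**Lemma 3.** *Let $Y\subset\mathbb P(V)$ be irreducible of codimension $m-1+j$. If $j\le0$, then $\Psi(Y)=\operatorname{Gr}(m,V)$. If $j\ge1$, then $\Psi(Y)$ is irreducible of codimension $j$, has class $(\deg Y)\sigma_j$, and determines $Y$.*

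*Proof.* The first claim is clear, so let $j\ge1$. Projecting from any point $p$ and counting dimensions shows that a general $\mathbb P(E)$ through $p$ misses $Y\setminus\{p\}$. Thus $Y=\{p:\Psi(p)\subset\Psi(Y)\}$.

If $p$ is a smooth point of $Y$, the same count applies to the embedded tangent space at $p$, so $\mathbb P(E)\cap Y$ is the reduced point $p$. Hence the Grassmann bundle $\{(p,E):p\in Y,\ p\subset E\}$ over $Y$ maps birationally onto $\Psi(Y)$. This gives irreducibility and the codimension. It also shows that $[\Psi(Y)]$ is obtained from $[Y]$ by pullback and pushforward. So it is $\deg Y$ times the class obtained for a linear $Y$, which is $\sigma_j$. ∎

*Proof of Theorem A.* By Lemma 3, the map is well defined and injective. Let $Z=\sum a_iX_i$ be effective of class $r\sigma_k$. By Lemma 1 and Proposition 2, $X_i=\Psi(Y_i)$ with $Y_i$ irreducible. By Lemma 3, $\operatorname{codim}Y_i=m+k-1$ and $\sum a_i\deg Y_i=r$. ∎

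**Nonsmoothability.** Suppose $m\ge2$ and $Y$ contains two points $p\ne p'$. At any $E\supset p+p'$, the Zariski tangent space of $\Psi(Y)$ contains
$$\operatorname{Hom}(E/p,V/E)+\operatorname{Hom}(E/p',V/E)=\operatorname{Hom}(E,V/E).$$
So every subvariety of class $r\sigma_k$, $k\ge 2$, is singular unless $k=n-m$ and $r=1$. This answers the question that motivated [B].

## 3. The swept cone and Theorem B

From now on the field is $\mathbb C$. For irreducible closed $X\subset\operatorname{Gr}(m,V)$, the set
$$S(X)=\bigcup_{E\in X}E\subset V$$
is a closed irreducible cone. It is the image of the irreducible variety $\{(v,E):v\in E\in X\}$, which has dimension $\dim X+m$. Hence, for every $v\in S(X)$,

$$\text{each component of }\{E\in X:v\in E\}\text{ has dimension at least }\dim X+m-\dim S(X).\tag{1}$$

Given $F$ and $M$, take $V=H^0(M,F)$ and let $K$ be the kernel of $V\otimes\mathcal O\to F$. If $K=0$, then $F$ is trivial, so assume that $K$ has rank $m\ge1$. The map $\kappa:x\mapsto K_x$ satisfies $F=\kappa^*Q$. Its image $X\subset\operatorname{Gr}(m,V)$ is an irreducible projective variety, by the theorems of Remmert and Chow.

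**Lemma 4.** *We have $c_j(F)=0$ if and only if $\dim S(X)<m+j$. This holds with either integral or real coefficients.*

*Proof.* Write $\dim S(X)=m+s$ and $N=\dim M$. Let $\pi:\mathbb P(K)\to M$ and $f:\mathbb P(K)\to\mathbb P(V)$ be the natural maps, and let $\eta$ be the hyperplane class. Since $c(F)=c(K)^{-1}$, we have
$$c_j(F)=\pi_*f^*\eta^{m-1+j}.$$
The image of $f$ has dimension $m-1+s$, so this vanishes for $j>s$.

Let $j\le s$. Let $\omega$ be a Kähler form on $M$, and let $\theta$ be the pullback under $f$ of the Fubini–Study form. The forms $\theta$ and $\pi^*\omega$ are semipositive with positive definite sum. At each point we can therefore diagonalize them simultaneously, with eigenvalues $a_i,b_i\ge0$ such that $a_i+b_i=1$. This shows that
$$\theta^{m-1+j}\wedge\pi^*\omega^{N-j}\ge0.$$
Exactly $m-1$ of the $b_i$ vanish. At a general point, $m-1+s$ of the $a_i$ are positive. There we can choose $m-1+j$ indices with $a_i>0$ that include all those with $b_i=0$, so the inequality is strict. Integrating gives $\int_Mc_j(F)\,\omega^{N-j}>0$. ∎

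For a smooth point $v$ of a cone $S$, write $T_v\subset V$ for the tangent space. It contains every linear subspace of $S$ through $v$. The next lemma is classical.

**Lemma 5.** *An irreducible closed cone $S$ of dimension $m+1$ that contains a family of $m$-planes of dimension at least $2$ is linear.*

*Proof.* Take the family closed and irreducible. It sweeps out a cone of dimension greater than $m$, hence all of $S$. By (1), a smooth point $v$ lies on infinitely many members. These are hyperplanes of $T_v$, so their union is Zariski dense in $T_v$. Thus $T_v\subset S$, and so $T_v=S$. ∎

*Proof of Theorem B.* Both alternatives clearly give $c_2(F)=0$. Conversely, suppose $c_2(F)=0$. If $X$ is a point, then $F$ is trivial. If $X$ is a curve, then $\kappa$ lifts to its normalization, and $F$ is pulled back from there. If $\dim X\ge2$, then $S=S(X)$ is an $(m+1)$-plane by Lemmas 4 and 5. A complement to $S$ in $V$ gives $F\cong(S/K)\oplus(V/S)$. ∎

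## 4. Segre's theorem and Theorem C

**Proposition 6** (B. Segre). *Let $X\subset\operatorname{Gr}(m,V)$ be irreducible with $\dim X\ge3$. Suppose that $S=S(X)$ has dimension $m+2$ and is not linear. Then one of the following holds.*

*(a) There is an irreducible curve $C\subset\operatorname{Gr}(m+1,V)$ such that every $E\in X$ lies in a member of $C$.*

*(b) $S$ is a quadric of rank $5$ or $6$ in an $(m+3)$-plane $W$, and $X$ is a component of its variety of maximal isotropic subspaces.*

*Proof.* Suppose that every $E\in X$ lies in an $(m+1)$-plane contained in $S$. Since $X$ is irreducible, one component $C$ of the variety of such planes suffices. It is not a point, and $\dim C\le1$ by Lemma 5. This is (a).

We may therefore assume that a general $E\in X$ is a maximal linear subspace of $S$. Let $U\subset S$ be a dense open set of smooth points that lie on such an $E$, and at which the second fundamental form is nonzero. It exists because $S$ is not linear.

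For $v\in U$, let $q_v$ be a nonzero component of the second fundamental form. Concretely, write $S$ near $v$ as a graph over $T_v$ and take a nonzero component of the Hessian. Then $q_v$ is a quadratic form on $T_v$ that vanishes on every linear subspace of $S$ through $v$. Let $S_v$ be the union of the members of $X$ through $v$.

*Step 1. For $v\in U$, the form $q_v$ is irreducible and $S_v=\{q_v=0\}$.*

Take $E\in X$ through $v$ that is maximal in $S$. By (1), it moves in a positive-dimensional irreducible closed family of members of $X$ through $v$. This family sweeps out a component of the $(m+1)$-dimensional cone $\{q_v=0\}$. That component is not linear, because $E$ is maximal. The claim follows.

In particular, $S_v$ spans $T_v$. Since $S_v$ is invariant under translation by multiples of $v$, the vector $v$ lies in the radical of $q_v$.

*Step 2. Let $v\in U$, and let $O\subset S_v$ be open and nonempty. A general $E\in X$ meets $O$ in dimension $m-1$.*

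By (1), the set $\{(u,E):E\in X,\ u\in O\cap E\}$ has dimension at least
$$(m+1)+(\dim X-2)=\dim X+m-1>m+1.$$
By Lemma 5, the members $E\subset S_v$ form a family of dimension at most $1$. They account for a subset of dimension at most $m+1$. Every other $E$ meets $O$ in dimension at most $m-1$, so equality must hold for general $E$.

A general $E$ is not contained in $T_v$, since $S\ne T_v$. So $E\cap T_v$ is a hyperplane of $E$ and lies in $S_v$. By continuity,

$$\text{for every } E\in X \text{ with } E\not\subset T_v,\quad E\cap T_v\text{ is a hyperplane of }E\text{ contained in }S_v.\tag{2}$$

*Step 3. $S$ is a quadric.*

Choose general $a,b\in U$, so that $a\notin T_b$ and $b\notin T_a$. Put $H=T_a\cap T_b$. Apply (2), with $v=b$, to the members of $X$ through $a$. They span $T_a$, so we get
$$T_a=\mathbb Ca\oplus H,\qquad S_a\cap H\subset S_b.$$
The same holds with $a$ and $b$ exchanged. By Step 1, the forms $q_a|_H$ and $q_b|_H$ are irreducible. They have the same zeros, so after scaling they equal one form $q$.

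Put $W=\mathbb Ca\oplus\mathbb Cb\oplus H$, which has dimension $m+3$. Let $x,y$ be the coordinates along $a,b$, and extend $q$ to $W$ by projecting to $H$. Then $q$ restricts to $q_a$ on $T_a=\{y=0\}$ and to $q_b$ on $T_b=\{x=0\}$.

By Step 2 with $O=S_a\setminus T_b$, the hyperplanes $E\cap T_a$ and $E\cap T_b$ of a general $E$ are distinct. They span $E$, and $q$ vanishes on both by (2). Therefore $E\subset W$, and the forms $q|_E$ and $xy|_E$ are linearly dependent. These are closed conditions, so they hold for all $E\in X$.

Choose $c\in U$ with $xy(c)\ne0$, and choose $\lambda$ so that $\tilde q=q-\lambda xy$ vanishes at $c$. If $E\in X$ contains a point where $\tilde q=0$ and $xy\ne0$, then $\tilde q|_E=0$. This applies first to the members through $c$, so $\tilde q$ vanishes on $S_c$. By Step 2 with $O=S_c\setminus\{xy=0\}$, it then applies to a general $E$. So $\tilde q$ vanishes on $S$. Since $\tilde q\neq 0$ and $S$ is a nonlinear hypersurface in $W$, we have $S=\{\tilde q=0\}$.

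Finally, if $\tilde q$ has rank $\rho$, its maximal isotropic subspaces have dimension $m+3-\lceil\rho/2\rceil$. A general $E$ is one of them, so $\rho$ is $5$ or $6$. They form one or two copies of $\mathbb P^3$, respectively. Since $\dim X\ge3$, we obtain (b). ∎

**Bryant's classification of subvarieties.** The invariant form representing $c_j(Q)$ is the fibre integral of $\theta^{m-1+j}$. The pointwise computation in Lemma 4 shows that it vanishes on the smooth locus of $X$ exactly when $\dim S(X)<m+j$. By Lemma 5 and Proposition 6, the irreducible projective varieties on which it vanishes for $j=3$ are therefore:

- those of dimension at most $2$;
- those contained in $\operatorname{Gr}(m,A)$ with $\dim A\le m+2$;
- those described in (a) or (b).

Conversely, each of these plainly has $\dim S(X)\le m+2$. This is [B, Proposition 6].

*Proof of Theorem C.* Suppose $c_3(F)=0$, so that $S=S(X)$ has dimension at most $m+2$. If $\dim X\le2$, we have (4). If $S$ is linear, then $F\cong(S/K)\oplus(V/S)$ gives (1). Otherwise $\dim S=m+2$ by Lemma 5, and Proposition 6 applies.

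In case (a), an $m$-plane lying in two members of $C$ is their intersection. Such $m$-planes form a set of dimension at most $2$. So a general $E\in X$ lies in exactly one member of $C$. This defines a dominant meromorphic map from $M$ to the normalization of $C$. Resolve it to a holomorphic map $g$ on a modification $\mu:M'\to M$. If $\mathcal B$ is the tautological bundle on the curve, then $\mu^*K\subset g^*\mathcal B$ by continuity. Taking $L=g^*\mathcal B/\mu^*K$ gives (2).

In case (b), $F\cong(W/K)\oplus(V/W)$. Let $R$ be the radical of the quadric. We use the Klein correspondence.

- In rank $6$, identify $W/R$ with $\Lambda^2\mathbb C^4$ so that the planes $E/R$ are the spaces $\ell\wedge\mathbb C^4$, for $\ell\in\mathbb P^3$.
- In rank $5$, identify $W/R$ with a nondegenerate hyperplane of $\Lambda^2\mathbb C^4$. It meets each $\ell\wedge\mathbb C^4$ transversally, and the intersections are the planes $E/R$.

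In both cases $W/E=\Lambda^2(\mathbb C^4/\ell)$, which gives (3).

Conversely, (1) and (4) clearly imply $c_3(F)=0$. In (3), $c_3(\Lambda^2Q)=0$ by Lemma 4, since the $3$-planes $\ell\wedge\mathbb C^4$ lie on a $5$-dimensional cone. In (2), Whitney's formula gives $\mu^*c_3(F)=0$, and $\mu_*\mu^*$ is the identity. ∎

## 5. The modification in Theorem C is necessary

In case (a), suppose the members of $C$ have no common $m$-plane. Then each $K_x$ lies in only finitely many of them. The graph of the meromorphic map is then finite and bimeromorphic over $M$, hence isomorphic to $M$, and Bryant's version of (2) holds. When there is a common $m$-plane, it can fail.

Let $M$ be the bundle of lines in $\mathcal O(-1)^{\oplus2}\oplus\mathcal O$ over $\mathbb P^2$. Its points are given by nonzero vectors $y=(y_1,y_2,y_3)$ and $(a,b,z)$, modulo
$$(y;a,b,z)\sim(\tau y;\ \nu a/\tau,\ \nu b/\tau,\ \nu z),\qquad \tau,\nu\in\mathbb C^*.$$
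To such a point assign the subspace
$$K=\Big\{(w_1,w_2,w_3,\lambda a^2,\lambda ab,\lambda b^2):\ \lambda z^2=\sum_i y_i^2w_i\Big\}\subset\mathbb C^6.$$
It is independent of the representative. The equation cuts out a $3$-dimensional space of pairs $(w,\lambda)$. This space injects into $\mathbb C^6$, since $(a,b,z)\ne0$. So $K$ is a subbundle, and $F=\mathcal O^6/K$ is globally generated of rank $3$.

The planes $K$ sweep out the $5$-dimensional quadric cone $S=\{x_4x_6=x_5^2\}$. The proof of Lemma 4 applies to any generating space of sections, so $c_3(F)=0$ and $c_2(F)\ne0$. None of Bryant's four alternatives holds:

- **Alternative (1).** A trivial summand of $F$ would give a nonzero linear form on $\mathbb C^6$ vanishing on $S$. There is none.
- **Alternative (2) with $M'=M$.** Every map from $M$ to a curve is constant, because $M$ is a $\mathbb P^2$-bundle over $\mathbb P^2$. So $F/L$ would be trivial, contradicting $c_2(F)\ne0$.
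- **Alternatives (3) and (4).** Where $z=1$, the plane $K$ is the graph of $w\mapsto(\sum y_i^2w_i)(a^2,ab,b^2)$. These maps form a $4$-dimensional family. So $M\to\operatorname{Gr}(3,6)$ is generically finite and $c_1(F)^4\ne0$, which excludes both.

## 6. A remark on the differential system

The abstract of [B] also asserts that disjointness in homology forces a nontrivial holomorphic differential system. We did not use this, but it follows from a standard transversality argument.

Let a connected algebraic group $G$ act transitively on a projective manifold $M$, and let $W\ne\emptyset$ be a subvariety of pure codimension $j$. Let $I_x\subset\Lambda^jT_x^*M$ be spanned by the top exterior powers of the conormal spaces of those translates $gW$ that pass smoothly through $x$. Then $I$ is a nonzero $G$-invariant subbundle, hence holomorphic.

Let $Z$ be a $j$-dimensional subvariety on which some section of $I$ does not vanish. Then some $gW$ meets $Z$ transversally at a point smooth on both. This intersection persists for nearby $g$. By Kleiman's theorem [K], a general translate meets $Z$ in finitely many points, all transverse, so $[Z]\cdot[W]>0$. Thus every $Z$ with $[Z]\cdot[W]=0$ is an integral variety of the differential ideal generated by $I$.
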